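\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rank}{rank}

\title{The Unramified Dihedral Anabelian Geometry of Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
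\maketitle

\begin{abstract}
We prove that a number field $K$ is determined up to isomorphism by the function
sending $d$ to the number of everywhere unramified dihedral extensions of degree
$8$ of $K(\sqrt d)$, even if this function is only known up to a bounded factor.
We also find exactly what the corresponding abelian data determine: the $2$-class
groups of the fields $K(\sqrt d)$ carry the same information as the $2$-adic
permutation representation attached to $K$.
\end{abstract}

\tableofcontents

\section*{Conventions}

\textbf{Sets}
\begin{itemize}
\item For positive quantities $A,B$ varying in a family, $A\asymp B$ means that
$A/B$ and $B/A$ are bounded in that family.
\item A $G$-set is a finite set $X$ with a right action of $G$. The fixed point
set of a subgroup $H$ is $X^H$, and the permutation module over a ring $R$ is
$R[X]$.
\end{itemize}

\textbf{Groups}
\begin{itemize}
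\item $C_n$ is the cyclic group of order $n$. The dihedral group of order $8$ is
$D_4$; it is the group of upper unitriangular $3\times3$ matrices over $\F$.
\item Homomorphisms and cochains on profinite groups are continuous.
\item For a profinite group $\Pi$, put $\Pi_2:=\overline{\Pi^2[\Pi,\Pi]}$ and
$\Pi^{\flat}:=\Pi/\overline{\Pi_2^2[\Pi,\Pi_2]}$. Every homomorphism from $\Pi$ to
$C_2$, $C_4$ or $D_4$ factors through $\Pi^\flat$.
\end{itemize}

\textbf{Fields}
\begin{itemize}
\item Let $E$ be a number field, with absolute Galois group $G_E$ and class group
$\Cl(E)$. An extension of $E$ is \emph{unramified} if it is unramified at all
places, the inertia group of an archimedean place being its whole decomposition
group. The Galois group of the maximal unramified extension is $\Pi_E$.
\item For a finite $2$-group $\Gamma$, put $\nu_\Gamma(E):=|\Hom(\Pi_E,\Gamma)|$.
The number of unramified Galois extensions of $E$ in $\overline\Q$ with group
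$D_4$ is $e(E)$.
\item An \emph{\'etale algebra} is a finite product $K=\prod_jK_j$ of number
fields. Put $\nu_\Gamma(K):=\prod_j\nu_\Gamma(K_j)$,
$\Cl(K):=\bigoplus_j\Cl(K_j)$ and $\zeta_K:=\prod_j\zeta_{K_j}$.
\item $X_K:=\Hom(K,\overline\Q)$ is a $G_\Q$-set via $xg:=g^{-1}\circ x$. It
determines $K$ up to isomorphism. If $N/\Q$ is Galois with group $G$ and $K=N^H$,
then $X_K\cong H\backslash G$.
\item For a squarefree integer $d>1$, put $K_d:=K\otimes\Q(\sqrt d)$. If $K$ is a
field, then $K_d=K(\sqrt d)$ for all but finitely many $d$. The number of prime
factors of $d$ is $\omega(d)$.
\item For a local or global field $k$ of characteristic $0$, we identify
$k^\times/k^{\times2}$ with $\Hom(G_k,\F)$. Hilbert symbols $(\ ,\ )_v$ and
quadratic residue symbols are written additively, with values in $\F$.
\end{itemize}

\section{Introduction}

A basic problem in anabelian geometry is to decide how little Galois-theoretic
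information is needed to identify a number field. The starting point is the
following result.

\begin{thm}[Neukirch \cite{Neu}, Uchida \cite{Uch}, Sa\"idi--Tamagawa \cite{ST}]
Two number fields with isomorphic absolute Galois groups are isomorphic. It
suffices that the maximal $3$-step solvable quotients of these groups be
isomorphic.
\end{thm}

Several other quotients are now known to suffice. These include Galois groups with
ramification restricted to suitable sets of positive density \cite{Shi}, the tame
and the pro-$\ell$-by-cyclotomic quotients \cite{KS}, and, under the weak $2$-adic
Schanuel conjecture, the pro-$2$ quotient \cite{PP}. The maximal $2$-step nilpotent
quotient does not suffice \cite{KP}. Each of these positive results starts from an
isomorphism between infinite profinite groups.

We consider instead \textbf{finite, everywhere unramified invariants}, such as class
groups and the first layers of class field towers. For a single field these say too
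little, since $\Pi_E$ is trivial for $E=\Q$, $\Q(i)$, $\Q(\sqrt5)$ and many other
fields. One should therefore allow base change, just as one counts the points of a
curve over all extensions of a finite field. For curves, Sutherland and Voloch
\cite{SV} proposed the zeta functions of the Hilbert class fields of all constant
field extensions as a complete invariant. For number fields, Ozaki \cite{Oza}
obtained an anabelian theorem from the maximal unramified extension of the full
cyclotomic extension, which again involves an infinite group. The most obvious
finite invariants are known to fail.

\begin{thm}[Scott \cite{Sco}, Prasad \cite{Pra}]\label{scott}
There are non-isomorphic number fields $K,L$ such that $\Z[X_K]\cong\Z[X_L]$ as
$G_\Q$-modules.
\end{thm}

Such fields have the same zeta function and isomorphic class groups, and this
persists after every base change; see \cite{Per,Sut} for related results and
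examples. This leaves two questions, which we have not seen answered in the
literature. Do the finite unramified Galois groups of its base changes determine a
number field? And what exactly do the class groups determine?

We answer the first question affirmatively. Quadratic base changes are enough, and
a single integer is needed from each of them.

\begin{THM}\label{T1}
For number fields $K$ and $L$, the following are equivalent, where $d$ ranges over
the squarefree integers greater than $1$.
\begin{itemize}
\item[(i)] $K\cong L$.
\item[(ii)] For all but finitely many $d$, the fields $K(\sqrt d)$ and $L(\sqrt d)$
have the same number of unramified $D_4$-extensions.
\item[(iii)] $1+e(K(\sqrt d))\asymp 1+e(L(\sqrt d))$.
\item[(iv)] $\nu_{D_4}(K_d)\asymp\nu_{D_4}(L_d)$.
\end{itemize}
Moreover, $K$ can be reconstructed by an explicit limiting procedure from the
function sending $d$ to the isomorphism class of the finite $2$-group
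$\Pi^\flat_{K(\sqrt d)}$.
\end{THM}

The label $d$ is part of the data, so this is not a statement about one group
$\Pi_E$. On the other hand, no compatibility between different values of $d$ is
assumed. No Frobenius elements or $L$-functions are given either, in contrast with
\cite{CSLMS,SV}. By Theorem \ref{scott} and Lemma \ref{shapiro}, no abelian group
can replace $D_4$. In particular no nilpotent group of smaller order can.

We answer the second question for quadratic base changes at the prime $2$.

\begin{THM}\label{T2}
Let $K$ and $L$ be \'etale algebras.
\begin{itemize}
\item[(i)] $\nu_{C_2}(K_d)\asymp\nu_{C_2}(L_d)$ if and only if $\zeta_K=\zeta_L$.
\item[(ii)] The following are equivalent:
(a) $\nu_{C_4}(K_d)\asymp\nu_{C_4}(L_d)$;
(b) $\Z_2[X_K]\cong\Z_2[X_L]$ as $G_\Q$-modules;
(c) $\Cl(K_d)[2^\infty]\cong\Cl(L_d)[2^\infty]$ for all $d$.
\end{itemize}
\end{THM}

Thus $C_2$, $C_4$ and $D_4$ detect respectively the rational representation
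$\Q[X_K]$, the lattice $\Z_2[X_K]$ and the Galois set $X_K$. Part (i) is a quick
consequence of genus theory and the criterion of Stuart--Perlis \cite{SP} (compare
also \cite{TO}), and (b)$\Rightarrow$(c) goes back to Perlis \cite{Per}. The new
part of Theorem \ref{T2} is (a)$\Rightarrow$(b). The idea of comparing twists up to
a bounded error comes from the Selmer near-companions of Mazur--Rubin \cite{MR};
see also \cite{Yu}. The $4$-rank of $\Cl(K(\sqrt d))$ for typical $d$ is studied in
\cite{KMS}. Our twists are very far from typical.

Both proofs have three steps. We first express $\nu_{C_4}(K_d)$ and
$\nu_{D_4}(K_d)$, up to bounded factors, as character sums on the graph of
quadratic residue symbols between the primes of $K$ dividing $d$. For $K=\Q$,
formulas of this kind go back to R\'edei--Reichardt \cite{RR} and Lemmermeyer
\cite{Lem}, and they appear in arithmetic Dijkgraaf--Witten theory
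\cite{Hir,DKM,Eic}. Next we choose $d$ so that this graph is, up to a harmless
perturbation, a prescribed covering graph with fibre $X_K$. The difficulty here is
that the symbols between conjugate primes cannot be prescribed by congruences.
Finally we show that the sum attached to $D_4$ simulates the $8$-state Potts model,
and use this to count the fixed points of every subgroup on $X_K$.

\section{Computation of Unramified Invariants}

In this section we express $\nu_{C_4}$ and $\nu_{D_4}$ through a trilinear form, and
we compute this form on genus characters.

\begin{defn}
For a number field $E$, put $\HH^i(E):=H^i(\Pi_E,\F)$. Let
$\Sel(E)\subset E^\times/E^{\times2}$ be the group of classes having even valuation
at every finite place.
\end{defn}

\begin{lem}\label{genus}
Fix a number field $K$. Let $E$ range over the quadratic extensions of $K$, and let
$t$ be the number of finite places of $K$ ramified in $E$. Then
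$|\HH^1(E)|\asymp|\Sel(E)|\asymp2^t$.
\end{lem}

\begin{proof}
Put $A:=\Cl(E)$ and let $\sigma$ generate $\Gal(E/K)$. Chevalley's formula
\cite[Ch.~13, Lemma 4.1]{Lan} reads
\[
|A^\sigma|=|\Cl(K)|\cdot
\frac{2^{t+t_\infty-1}}{[\OO_K^\times:\OO_K^\times\cap N_{E/K}E^\times]},
\]
where $t_\infty$ is the number of ramified archimedean places. Hence
$|A/(1-\sigma)A|=|A^\sigma|\asymp2^t$. The subgroup $J:=(1+\sigma)A$ lies in the
image of $\Cl(K)$, and $2A+J=(1-\sigma)A+J$. Therefore
$|\HH^1(E)|=|A/2A|\asymp2^t$. The estimate for $\Sel(E)$ follows from the exact
sequence $0\to\OO_E^\times/\OO_E^{\times2}\to\Sel(E)\to A[2]\to0$.
\end{proof}

The next pairing is classical; see \cite[\S11.2]{Koc}, and \cite{AC} for its
relation to the \'etale cohomology ring. We give the construction because we shall
compute with it.

\begin{defn}\label{pairing}
Let $\xi\in\HH^2(E)$ be represented by a normalised cocycle $z$. For each place $w$
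of $E$, fix a decomposition group $G_{E_w}\subset G_E$, with inertia group $I_w$.
The quotient $G_{E_w}/I_w$ is $\widehat\Z$ or trivial, so on it we have
$z=\delta u_w$ for some cochain $u_w$. By the Hasse principle for the Brauer group,
$z=\delta u$ on $G_E$ for some cochain $u$. Then
$\psi_w:=u|_{G_{E_w}}+u_w$ is a character of $G_{E_w}$, and it is unramified for
almost all $w$. For $c\in\Sel(E)$ put
\[
\langle\xi,c\rangle:=\sum_w(\psi_w,c)_w .
\]
\end{defn}

An unramified character pairs trivially with an element of even valuation. So the
sum is finite and independent of the $u_w$. It is independent of $u$ by Hilbert
reciprocity. Adding a coboundary $\delta y$ to $z$ adds $y$ to both $u$ and $u_w$.
Hence the pairing is well defined, and it is clearly bilinear.

Given a normalised cocycle $z$ on a group $G$, let $\widetilde G$ be the set
$\F\times G$ with product
$(\epsilon,g)(\epsilon',g')=(\epsilon+\epsilon'+z(g,g'),gg')$. The equation
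$z=\delta u$ says exactly that $(\epsilon,g)\mapsto\epsilon+u(g)$ is a homomorphism
$\widetilde G\to\F$.

\begin{lem}\label{nondeg}
If $\langle\xi,c\rangle=0$ for all $c\in\Sel(E)$, then $\xi=0$.
\end{lem}

\begin{proof}
Let $\mathbb I$ be the id\`ele group of $E$, and let $U\subset\mathbb I$ consist of
the id\`eles that are units at all finite places. Consider the character
$y\mapsto\sum_w(\psi_w,y_w)_w$ of the compact group $U/U^2$. An element of
$U\cap E^\times\mathbb I^2$ has the form $cy^2$, where $c$ represents a class in
$\Sel(E)$, so this character kills it. The character therefore descends to the
image of $U$ in $\mathbb I/E^\times\mathbb I^2$, and extends to this profinite group
of exponent $2$.

By class field theory we obtain $\psi\in\Hom(G_E,\F)$ agreeing with $\psi_w$ on
$I_w$ for every $w$. The homomorphism
$(\epsilon,g)\mapsto\epsilon+u(g)+\psi(g)$ on $\widetilde G_E$ kills each
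$\{0\}\times I_w$. These subgroups generate the kernel of
$\widetilde G_E\to\widetilde\Pi_E$ as a closed normal subgroup. So $u+\psi$ factors
through $\Pi_E$, and $\xi=0$.
\end{proof}

\begin{defn}
Let $\Phi:V_1\times\dots\times V_r\to\F$ be a multilinear form on finite
$\F$-vector spaces, with $r\geq2$. Put
\[
S(\Phi):=\sum_{v_1,\dots,v_r}(-1)^{\Phi(v_1,\dots,v_r)}
=|V_r|\cdot\#\{(v_1,\dots,v_{r-1}):\Phi(v_1,\dots,v_{r-1},\cdot)=0\}.
\]
\end{defn}

The following is a standard property of the analytic rank of a tensor (cf.\
\cite{Lvt}). It allows us to ignore the units and the class group of the base field.

\begin{lem}\label{codim}
Let $\Phi'$ be the restriction of $\Phi$ to subspaces $V_i'\subset V_i$ whose
codimensions add up to $k$. Then $2^{-k}S(\Phi)\leq S(\Phi')\leq S(\Phi)$.
\end{lem}

\begin{proof}
By symmetry and induction we may assume that only $V_1$ is restricted. For fixed
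$v_2,\dots,v_{r-1}$, the vectors $v_1$ with $\Phi(v_1,\dots,v_{r-1},\cdot)=0$ form a
subspace. Its intersection with $V_1'$ has index at most $2^k$ in it.
\end{proof}

\begin{lem}\label{count}
For $\alpha,\beta\in\HH^1(E)$ and $c\in\Sel(E)$, put
$\Phi_E(\alpha,\beta,c):=\langle\alpha\cup\beta,c\rangle$ and
$\Psi_E(\alpha,c):=\Phi_E(\alpha,\alpha,c)$. Then $\Psi_E$ is bilinear, and
\[
\nu_{D_4}(E)=\frac{|\HH^1(E)|}{|\Sel(E)|}\,S(\Phi_E),\qquad
\nu_{C_4}(E)=\frac{|\HH^1(E)|}{|\Sel(E)|}\,S(\Psi_E).
\]
\end{lem}

\begin{proof}
The cup product is symmetric, so $\alpha\mapsto\alpha\cup\alpha$ is additive. A
homomorphism $(\alpha,\beta):\Pi_E\to\F^2$ lifts to $D_4$ if and only if
$\alpha\cup\beta=0$. A homomorphism $\alpha:\Pi_E\to\F$ lifts to $C_4$ if and only
if $\alpha\cup\alpha=0$. In both cases the number of lifts is then $|\HH^1(E)|$. Now
apply Lemma \ref{nondeg}.
\end{proof}

\begin{defn}
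Let $T$ be a finite set and let $\ell:T\times T\to\F$ be symmetric. For
$a,b,c\in\F^T$, put $(\Lambda a)_v:=\sum_u\ell_{uv}(a_u+a_v)$ and
\begin{align}
\Phi_\ell(a,b,c)
&:=\sum_{\{u,v\}}\ell_{uv}(a_u+a_v)(b_u+b_v)(c_u+c_v)\label{edge}\\
&\phantom{:}=\sum_v\big(a_vb_v(\Lambda c)_v+a_v(\Lambda b)_vc_v
+(\Lambda a)_vb_vc_v\big).\label{vertex}
\end{align}
The first sum is over unordered pairs of distinct elements. The two expressions
agree because $\ell_{uv}$ multiplies the same eight monomials in both. The diagonal
values of $\ell$ play no role.
\end{defn}

\begin{prop}\label{cup}
Let $K$ be a number field and $T$ a non-empty finite set of prime ideals of $K$.
Suppose that each $v\in T$ has a totally positive generator
$\varpi_v\equiv1\pmod 8$. For $u\neq v$, let $\ell_{uv}$ be the quadratic residue
symbol of $\varpi_u$ modulo $v$. Put $d:=\prod_v\varpi_v$ and $E:=K(\sqrt d)$. For
$a\in\F^T$, let $\chi_a\in K^\times/K^{\times2}$ be the class of
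$\prod_v\varpi_v^{a_v}$.

Then $\ell$ is symmetric, and $a\mapsto\chi_a$ induces maps $\F^T\to\HH^1(E)$ and
$\F^T\to\Sel(E)$ with kernels of order $2$. Moreover,
\[
\Phi_E(\chi_a,\chi_b,\chi_c)=\Phi_\ell(a,b,c).
\]
\end{prop}

\begin{proof}
Each $\varpi_v$ is a square at all dyadic and archimedean places. Hilbert
reciprocity for $(\varpi_u,\varpi_v)$ gives $\ell_{uv}=\ell_{vu}$. For
$(-1,\varpi_v)$ it shows that $-1$ is a square in $K_v$ when $v\in T$. The extension
$E/K$ ramifies exactly at $T$. So each $\varpi_v$ has even valuations in $E$, and
$E(\sqrt{\varpi_v})/E$ is unramified. The class $\chi_a$ becomes trivial in $E$ if
and only if $a$ is constant. This proves everything except the formula.

\emph{Reduction to local terms over $K$.} We use the cocycle
$z(g,g')=\chi_a(g)\chi_b(g')$, which is defined on all of $G_K$. Choose $u$ and
$u_w$ as in Definition \ref{pairing}, and let $\lambda:\widetilde G_E\to\F$ and
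$\lambda_w:\widetilde G_{E_w}\to\F$ be the corresponding homomorphisms. Let
$\theta:\widetilde G_K\to\F$ be the corestriction of $\lambda$. Explicitly, for any
$s\in\widetilde G_K\setminus\widetilde G_E$,
\begin{equation}\label{transfer}
\theta(x)=\lambda(x)+\lambda(sxs^{-1})\quad(x\in\widetilde G_E),\qquad
\theta(x)=\lambda(x^2)\quad(x\notin\widetilde G_E).
\end{equation}
For a place $v$ of $K$, define similarly
$\theta_v^0:=\sum_{w\mid v}\cores_{w/v}\lambda_w$ on $\widetilde G_{K_v}$. If $v$
splits in $E$, the two decomposition groups are identified here by conjugation.

Since $[E:K]=2$, both $\theta$ and $\theta_v^0$ kill the central subgroup $\F$. They
are therefore characters of $G_K$ and $G_{K_v}$. The double coset formula gives
\[
\theta|_{G_{K_v}}+\theta_v^0=\sum_{w\mid v}\cores_{w/v}\psi_w .
\]
By the projection formula, and by Hilbert reciprocity for the pair
$(\theta,\chi_c)$,
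\begin{equation}\label{local}
\Phi_E(\chi_a,\chi_b,\chi_c)=\sum_v(\theta_v^0,\chi_c)_v .
\end{equation}

\emph{Places outside $T$.} If $v$ is archimedean, then $\chi_c$ is trivial at $v$.
Let $v\notin T$ be finite. The elements $(0,g)$ with $\chi_a(g)=\chi_b(g)=0$ form a
normal subgroup of $\widetilde G_K$. So conjugation takes $\{0\}\times I_v$ to
subgroups of the same form. The subgroups $\{0\}\times I_w$ are killed by
$\lambda_w$, and $v$ is unramified in $E$. Hence $\theta_v^0$ is unramified. So is
$\chi_c$, and the term at $v$ vanishes.

\emph{Places in $T$.} Let $v\in T$, and let $w$ be the place above it. Choose
$\tau\in I_v\setminus G_{E_w}$ and a Frobenius lift $\phi\in G_{E_w}$. The basis of
$K_v^\times/K_v^{\times2}$ dual to $\tau,\phi$ consists of $d$ and a non-square
unit. Since $(d,d)_v=(d,-1)_v=0$, we have
\[
(x,y)_v=x(\tau)y(\phi)+x(\phi)y(\tau).
\]
Clearly $\chi_a(\tau)=a_v$. The value $\chi_a(\phi)$ is the residue symbol at $v$ of
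the unit $d^{-a_v}\prod_u\varpi_u^{a_u}$, which is $a_v':=(\Lambda a)_v$. Define
$b'_v$ and $c'_v$ in the same way.

The local version of \eqref{transfer} gives
\[
\theta_v^0(g)=\lambda_w\big((0,g)^2\big)=\chi_a(g)\chi_b(g)+u_w(g^2)
\qquad(g\in G_{K_v}\setminus G_{E_w}).
\]
We have $u_w(1)=0$ and $u_w(\phi^2)=z(\phi,\phi)=a'_vb'_v$. Also $\tau^2\in I_w$ and
$(\tau\phi)^2\in\phi^2I_w$. Hence
\[
\theta_v^0(\tau)=a_vb_v,\qquad
\theta_v^0(\tau\phi)=(a_v+a'_v)(b_v+b'_v)+a'_vb'_v,
\]
and so $\theta_v^0(\phi)=a_vb'_v+a'_vb_v$. The term at $v$ in \eqref{local} is thus
$a_vb_vc'_v+a_vb'_vc_v+a'_vb_vc_v$. Summing over $v\in T$ gives \eqref{vertex}.
\end{proof}

\section{Realisation of Voltage Graphs}

In this section we construct twists with prescribed growth of $\nu_{C_4}$ and
$\nu_{D_4}$. Fix a totally imaginary finite Galois extension $N/\Q$ with group $G$.
We use the voltage graphs of topological graph theory \cite{GT}.

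\begin{defn}
A \textbf{voltage graph} $\GG$ consists of a non-empty finite set $I$ of vertices
and a finite family $\mathcal E$ of edges $\varepsilon=(i,j,g)\in I\times I\times G$.
Repetitions are allowed. We call $\GG$ \emph{loopless} if $i\neq j$ for every edge.

Let $X$ be a $G$-set. For a function $a$ from $I\times X$ to an $\F$-vector space,
put $\partial a(\varepsilon,x):=a(i,x)+a(j,xg)$. On $\F^{I\times X}$ define
\[
\Phi_{\GG,X}(a,b,c):=\sum_{\varepsilon\in\mathcal E}\sum_{x\in X}
\partial a(\varepsilon,x)\,\partial b(\varepsilon,x)\,\partial c(\varepsilon,x),
\qquad
\Psi_{\GG,X}(a,c):=\Phi_{\GG,X}(a,a,c).
\]
Put $Z_3(\GG,X):=S(\Phi_{\GG,X})$ and $Z_2(\GG,X):=S(\Psi_{\GG,X})$.
\end{defn}

Both $Z_2$ and $Z_3$ are positive integers. They are multiplicative under disjoint
unions in each argument.

\begin{defn}
We call $\pi\in\OO_N$ \textbf{primary} if $\pi\equiv1\pmod 8$ and $\pi$ generates a
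prime ideal above a rational prime that splits completely in $N$. This rational
prime is $N_{N/\Q}\pi$.

For primary $\pi,\pi'$ generating distinct ideals, let $[\pi',\pi]$ be the quadratic
residue symbol of $\pi'$ modulo $\pi$. Following \cite{FIMR}, the \textbf{spin} of
$\pi$ is the function $s_\pi:G\to\F$ with $s_\pi(g):=[g\pi,\pi]$ for $g\neq1$ and
$s_\pi(1):=0$.

A \textbf{progression} is a set $\alpha+8n\OO_N$, where $n\geq1$ is an odd integer
and $\alpha\equiv1\pmod8$ is coprime to $n$.
\end{defn}

Hilbert reciprocity gives $[\pi',\pi]=[\pi,\pi']$, and clearly
$[g\pi',g\pi]=[\pi',\pi]$. Hence $s_\pi(g^{-1})=s_\pi(g)$.

Every progression contains a primary element. Indeed, the ray class of $(\alpha)$
modulo $8n$ contains an unramified prime ideal of degree one, and this ideal has a
generator congruent to $\alpha$ modulo $8n$.

We make no attempt to decide which spins occur. The following substitute is the
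usual argument for the pigeonhole property of the countable random graph.

\begin{lem}\label{spin}
There are a progression $P$ and a function $s:G\to\F$ such that every progression
contained in $P$ contains a primary element of spin $s$.
\end{lem}

\begin{proof}
Suppose not, and list the functions $G\to\F$ as $s_1,\dots,s_r$. We can then choose
progressions $P_1\supset\dots\supset P_r$ such that $P_k$ has no primary element of
spin $s_k$. Then $P_r$ has no primary element at all, a contradiction.
\end{proof}

\begin{lem}\label{primes}
Let $s$ be as in Lemma \ref{spin}. Let $B_{ij}:G\to\F$, for $1\leq i,j\leq t$,
satisfy $B_{ii}=0$ and $B_{ji}(g)=B_{ij}(g^{-1})$. Then there are primary elements
$\pi_1,\dots,\pi_t$, above distinct rational primes, such that
\[
[g\pi_j,\pi_i]=B_{ij}(g)+s(g)\qquad\text{whenever }(j,g)\neq(i,1).
\]
\end{lem}

\begin{proof}
Let $8n$ be the modulus of $P$. Suppose that $\pi_1,\dots,\pi_{i-1}$ have been
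chosen, above distinct primes $q_1,\dots,q_{i-1}$ not dividing $2n$. The ideals
$(g\pi_j)$, for $j<i$ and $g\in G$, are distinct odd primes. By the Chinese
remainder theorem, $P$ contains a progression of modulus $8nq_1\cdots q_{i-1}$ whose
elements have residue symbol $B_{ij}(g)+s(g)$ modulo $g\pi_j$ for all such $j,g$.

Let $\pi_i$ be a primary element of spin $s$ in this progression. It is coprime to
the modulus, so the prime $q_i$ below it does not divide $2nq_1\cdots q_{i-1}$. The
required formula for $[g\pi_j,\pi_i]$ holds for $j\leq i$. For $j<i$ we also have
\[
[g\pi_i,\pi_j]=[\pi_i,g^{-1}\pi_j]=B_{ij}(g^{-1})+s(g^{-1})=B_{ji}(g)+s(g).\qedhere
\]
\end{proof}

We have added the unknown spin to \emph{all} blocks of the matrix of symbols, not
only to the diagonal ones. This turns it into a perturbation of bounded rank, which
Lemma \ref{codim} absorbs.

\begin{thm}\label{realise}
Let $\GG=(I,\mathcal E)$ be a loopless voltage graph. For every even $m\geq2$ there
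is an integer $d_m$, a product of $m|I|$ distinct primes split completely in $N$,
with the following property. If $K$ is an \'etale algebra whose factors embed in
$N$, then, as $m$ varies,
\[
\nu_{D_4}(K_{d_m})\asymp Z_3(\GG,X_K)^m,\qquad
\nu_{C_4}(K_{d_m})\asymp Z_2(\GG,X_K)^m .
\]
\end{thm}

\begin{proof}
Let $\GG^m$ be the disjoint union of $m$ copies of $\GG$, with vertices numbered
$1,\dots,t$. Here $t=m|I|$ is even. Let $B_{ij}(g)$ be the number of its edges equal
to $(i,j,g)$ or $(j,i,g^{-1})$, taken modulo $2$. Choose $\pi_1,\dots,\pi_t$ by
Lemma \ref{primes}, and put $d_m:=\prod_iN_{N/\Q}\pi_i$.

By multiplicativity we may assume that $K=N^H$. Put $X:=H\backslash G$ and
$T:=\{1,\dots,t\}\times X$. For $x=Hh$ put
\[
\varpi_{i,x}:=\prod_{k\in x}k\pi_i=N_{N/K}(h\pi_i).
\]
These elements generate distinct prime ideals of $K$, are congruent to $1$ modulo
$8$, and have product $d_m$. They are totally positive because $N$ is totally
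imaginary. So Proposition \ref{cup} applies to $E:=K(\sqrt{d_m})$.

The ideals $(\varpi_{i,x})$ and $(h\pi_i)$ have the same residue field. Hence, for
$(j,y)\neq(i,x)$,
\[
\ell_{(j,y),(i,x)}=\sum_{k\in y}[k\pi_j,h\pi_i]
=\sum_{g:\,xg=y}[g\pi_j,\pi_i]
=\sum_{g:\,xg=y}B_{ij}(g)+\sigma(x,y),
\]
where $\sigma(x,y):=\sum_{g:\,xg=y}s(g)$. Write $\ell=\ell'+\ell''$ accordingly.
Both summands are symmetric.

Let us say that the edge $(i,j,g)$ lifts at $x$ to an edge joining $(i,x)$ and
$(j,xg)$. Then $\ell'$ counts, modulo $2$, the lifted edges joining two given points
of $T$. So $\Phi_{\ell'}=\Phi_{\GG^m,X}$ by \eqref{edge}.

Let $W\subset\F^T$ be the subspace on which $\sum_ja(j,y)=0$ for every $y\in X$. Its
codimension is $|X|$. If $\Lambda''$ is the operator attached to $\ell''$, then for
$a\in W$
\[
(\Lambda''a)(i,x)=\sum_y\sigma(x,y)\Big(\sum_ja(j,y)+t\,a(i,x)\Big)=0 .
\]
By \eqref{vertex}, the form $\Phi_{\ell''}$ vanishes on $W\times W\times W$.

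By Lemma \ref{genus}, the images of $\F^T$ in $\HH^1(E)$ and in $\Sel(E)$ have
codimension bounded independently of $m$, and $|\HH^1(E)|\asymp|\Sel(E)|$. Lemmas
\ref{codim} and \ref{count} and Proposition \ref{cup} now give
\[
\nu_{D_4}(E)\asymp S(\Phi_E)\asymp S(\Phi_\ell)\asymp S(\Phi_\ell|_W)
=S(\Phi_{\GG^m,X}|_W)\asymp Z_3(\GG^m,X)=Z_3(\GG,X)^m .
\]
The same chain, applied to the bilinear forms obtained by setting $b=a$, gives the
estimate for $\nu_{C_4}(E)$.
\end{proof}

\section{Reconstruction of Galois Sets}

In this section $G$ is any finite group, and we recover a $G$-set $X$ from the
numbers $Z_3(\GG,X)$. Subdividing and repeating edges in order to interpolate a
partition function is a technique familiar from work on the Tutte polynomial
\cite{JVW}.

\begin{defn}
Put $\Omega:=\F^3$. For a voltage graph $\GG=(I,\mathcal E)$, possibly with loops,
put
\[
\mathcal P(\GG,X):=\sum_{f:I\times X\to\Omega}
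2^{-\#\{(\varepsilon,x)\,:\,\partial f(\varepsilon,x)\neq0\}}.
\]
This is a partition function of the $8$-state Potts model. The \textbf{subdivision}
$\GG'$ of $\GG$ is obtained by replacing each edge $\varepsilon=(i,j,g)$ with a new
vertex $\varepsilon$ and two edges $(i,\varepsilon,1)$ and $(\varepsilon,j,g)$. It is
loopless.
\end{defn}

\begin{lem}\label{potts}
$Z_3(\GG',X)=8^{|\mathcal E||X|}\,\mathcal P(\GG,X)$.
\end{lem}

\begin{proof}
Define $h:\Omega\to\{\pm1\}$ by $h(a,b,c):=(-1)^{abc}$. Regard a triple of functions
to $\F$ as one function $f$ to $\Omega$. Then $Z_3(\GG',X)$ is the sum over $f$ of
the product of the values $h(\partial f)$ over all edges of $\GG'$ and all $x\in X$.

The function $h$ takes the value $-1$ exactly once. So, for
$\alpha,\beta\in\Omega$,
\[
\sum_{\gamma\in\Omega}h(\alpha+\gamma)h(\gamma+\beta)=
\begin{cases}8&\text{if }\alpha=\beta,\\ 4&\text{if }\alpha\neq\beta.\end{cases}
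\]
Summing first over the values of $f$ at the points $(\varepsilon,x)$ above the new
vertices gives the formula.
\end{proof}

\begin{defn}
Let $H\subset G$ be a subgroup, put $R:=H\backslash G$, and let $r,k\geq1$. The
voltage graph $\GG_{H,r,k}$ has vertex set $R\times\{0,1\}$ and the following edges:
\begin{itemize}
\item $r$ copies of $((y,\eta),(yg,\eta),g)$, for each $y\in R$, $g\in G$ and
$\eta\in\{0,1\}$;
\item $k$ copies of $((y,0),(y,1),1)$, for each $y\in R$.
\end{itemize}
For a $G$-set $X$, put
\[
F_{H,X}(u):=\prod_{O}\big(8+56\,u^{|O|}\big)\in\Z[u],
\]
where $O$ ranges over the orbits of the diagonal action of $G$ on $R\times X$.
\end{defn}

\begin{prop}\label{marks}
We have $\lim_{r\to\infty}\mathcal P(\GG_{H,r,k},X)=F_{H,X}(2^{-k})$. The
coefficient of $u^{|R|}$ in $F_{H,X}(u)/F_{H,X}(0)$ is $7|X^H|$.
\end{prop}

\begin{proof}
A function $f$ as in the definition of $\mathcal P$ is a pair of functions
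$f_0,f_1:R\times X\to\Omega$. Its weight is at most $2^{-r}$ unless
$f_\eta(yg,xg)=f_\eta(y,x)$ for all $y,x,g,\eta$, that is, unless $f_0$ and $f_1$ are
constant on orbits. In that case its weight is the product of $2^{-k|O|}$ over the
orbits $O$ on which $f_0\neq f_1$. On each orbit there are $8$ pairs of equal values
and $56$ pairs of distinct values. This proves the first assertion.

Every orbit surjects onto $R$, so it has at least $|R|$ elements. The orbits with
exactly $|R|$ elements are the graphs of the $G$-maps $R\to X$, and there are
$|X^H|$ of these. The second assertion follows, since
$F_{H,X}(u)/F_{H,X}(0)=\prod_O(1+7u^{|O|})$.
\end{proof}

\begin{thm}\label{gsets}
The numbers $Z_3(\GG,X)$, for $\GG$ loopless, determine $|X^H|$ for every subgroup
$H\subset G$. Hence they determine the $G$-set $X$ up to isomorphism.
\end{thm}

\begin{proof}
The graph with one vertex and no edges gives $Z_3=8^{|X|}$, and hence $|X|$. Lemma
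\ref{potts} then gives $\mathcal P(\GG,X)$ for all $\GG$. Proposition \ref{marks}
gives the values of the polynomial $F_{H,X}$ at infinitely many points, hence the
polynomial, and hence $|X^H|$. By Burnside's theorem on marks, these numbers
determine $X$.
\end{proof}

\section{Reconstruction of Number Fields}

We now combine the previous two sections to obtain Theorem \ref{T1}. We begin with a
quantitative statement for \'etale algebras.

\begin{thm}\label{main}
Let $K$ and $L$ be non-isomorphic \'etale algebras. There are a real number
$\kappa\neq0$ and a sequence of squarefree integers $d>1$ with $\omega(d)\to\infty$
along which
\[
\log\nu_{D_4}(K_d)-\log\nu_{D_4}(L_d)=\kappa\,\omega(d)+O(1).
\]
If $K$ and $L$ are fields, the same formula holds with $1+e$ in place of
$\nu_{D_4}$.
\end{thm}

\begin{proof}
Choose a totally imaginary Galois number field $N$ in which all factors of $K$ and
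$L$ embed. The $\Gal(N/\Q)$-sets $X_K$ and $X_L$ are not isomorphic. By Theorem
\ref{gsets} there is a loopless $\GG=(I,\mathcal E)$ with
$Z_3(\GG,X_K)\neq Z_3(\GG,X_L)$. The integers $d_m$ of Theorem \ref{realise} then
satisfy the first assertion, with
\[
\kappa=\frac1{|I|}\log\frac{Z_3(\GG,X_K)}{Z_3(\GG,X_L)} .
\]

Suppose that $K$ is a field. Put $E:=K(\sqrt{d_m})$ and $n:=|I||X_K|\geq1$. The
group $D_4$ has $8$ automorphisms. It has three maximal subgroups, each abelian of
order $4$. Therefore, by Lemma \ref{genus},
\[
0\leq\nu_{D_4}(E)-8e(E)\leq3|\HH^1(E)|^2\asymp4^{nm}.
\]
Counting only the pairs $(a,b)$ with $a=0$ or $b=0$ shows that
$Z_3(\GG,X_K)\geq2^n(2^{n+1}-1)>4^n$. So $4^{nm}=o(\nu_{D_4}(E))$, and
$1+e(E)\asymp\nu_{D_4}(E)$. The same holds for $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv). By Theorem
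\ref{main}, each of (iii) and (iv) implies (i).

Now suppose that the groups $\Pi^\flat_{K(\sqrt d)}$ are given. They yield
$\nu_{C_2}(K(\sqrt d))$ and $\nu_{D_4}(K(\sqrt d))$. If $o_K(q)$ denotes the number
of primes of $K$ above $q$, then Lemma \ref{genus} gives
\begin{equation}\label{tworank}
\log_2\nu_{C_2}(K_d)=\sum_{q\mid d}o_K(q)+O(1).
\end{equation}
We reconstruct $K$ in four steps.

(1) By \eqref{tworank}, the degree $[K:\Q]$ is the upper limit of
$\log_2\nu_{C_2}(K_d)/\omega(d)$ as $\omega(d)\to\infty$.

(2) Let $N$ be a Galois number field. By \eqref{tworank} and Chebotarev's theorem,
$K$ embeds in $N$ if and only if this quotient tends to $[K:\Q]$ as
$\omega(d)\to\infty$ with $d$ composed of primes split completely in $N$. Use this
test to select a totally imaginary $N$ in which $K$ embeds.

(3) For each loopless $\GG$, Theorem \ref{realise} gives
$Z_3(\GG,X_K)=\lim_m\nu_{D_4}(K_{d_m})^{1/m}$. The integers $d_m$ depend only on $N$
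and $\GG$.

(4) Compute the numbers $|X_K^H|$ as in Theorem \ref{gsets}, and choose $H$ of
maximal order with $X_K^H\neq\emptyset$. Then $H$ is the stabiliser of a point of the
transitive set $X_K$, so $N^H\cong K$.
\end{proof}

The Brauer--Kuroda relations link the class numbers of the subfields of a Galois
extension. For the dihedral counts there is no such relation, even up to a bounded
factor.

\begin{cor}
Let $K_1,\dots,K_r$ be pairwise non-isomorphic number fields, and let
$n_1,\dots,n_r$ be integers, not all zero. Then
$\sum_in_i\log\nu_{D_4}(K_i(\sqrt d))$ is an unbounded function of $d$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $\Q\times\prod_{n_i>0}K_i^{n_i}$ and
$\Q\times\prod_{n_i<0}K_i^{-n_i}$.
\end{proof}

\begin{rem}
The invariant $\nu_{D_4}$ can be written in terms of class groups alone. Let $E'/E$
be the unramified quadratic extension given by $0\neq\alpha\in\HH^1(E)$. The exact
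sequence
\[
0\to\F\alpha\to\HH^1(E)\to\HH^1(E')\to\HH^1(E)\xrightarrow{\alpha\cup}\HH^2(E)
\]
gives $\nu_{D_4}(E)=|\Cl(E)[2]|^2+2\sum_{E'}|\Cl(E')[2]|$. So $K$ is determined by
the $2$-ranks of the class groups of the fields $K(\sqrt d)$ and of their unramified
quadratic extensions. By Theorem \ref{scott} and Lemma \ref{shapiro}, the second
layer cannot be omitted.
\end{rem}

\section{Reconstruction of Permutation Modules}

In this section we prove Theorem \ref{T2}. We first identify the information carried
by $Z_2$.

\begin{prop}\label{modules}
Let $G$ be a finite group, and let $X,Y$ be $G$-sets with $Z_2(\GG,X)=Z_2(\GG,Y)$
for all loopless $\GG$. Then $\Z_2[X]\cong\Z_2[Y]$.
\end{prop}

\begin{proof}
The graph with one vertex and no edges gives $|X|=|Y|$. Make $\F^X$ a left
$G$-module by $(gf)(x):=f(xg)$. A matrix $M=(M_{ij})_{i\in I_1,j\in I_2}$ over
$\F[G]$, with $I_1$ and $I_2$ disjoint, defines a map
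$M_X:(\F^X)^{I_2}\to(\F^X)^{I_1}$.

Let $\GG$ have vertex set $(I_1\sqcup I_2)\times\{0,1\}$. Give it an edge
$((i,\eta),(j,\eta'),g)$ for all $\eta,\eta'$ and every $g$ occurring in $M_{ij}$.
For a function $a$, let $a_1\in(\F^X)^{I_1}$ and $a_2\in(\F^X)^{I_2}$ be obtained by
summing over the coordinate in $\{0,1\}$. In the expansion of $\Psi_{\GG,X}(a,c)$,
the terms in which $a$ and $c$ are evaluated at the same end of an edge cancel in
pairs. What remains is
\[
\Psi_{\GG,X}(a,c)=a_1\cdot M_Xc_2+c_1\cdot M_Xa_2,
\]
a form of rank $2\rank M_X$. A bilinear form of rank $\rho$ on a space $V$ has
$S=|V|^22^{-\rho}$. Hence $\rank M_X=\rank M_Y$ for every $M$.

The kernel of $M_X$ is $\Hom_G(A,\F^X)$, where $A$ is the module presented by $M$.
So $|\Hom_G(A,\F^X)|=|\Hom_G(A,\F^Y)|$ for every finite $\F[G]$-module $A$. We
conclude by the counting argument of Lov\'asz \cite{Lov}. Sorting homomorphisms by
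their kernels and inducting on $|A|$, we find that $A$ has equally many embeddings
into $\F^X$ and into $\F^Y$. Taking $A=\F^X$ gives $\F^X\cong\F^Y$.

Such an isomorphism is an invertible $G$-invariant matrix $Y\times X\to\F$. Lifting
its entries to $\{0,1\}\subset\Z$ gives a $G$-invariant matrix with odd determinant.
Hence $\Z_2[X]\cong\Z_2[Y]$.
\end{proof}

The next lemma is well known (cf.\ \cite{Per,Pra}).

\begin{lem}\label{shapiro}
Let $p$ be a prime, and let $K,L$ be \'etale algebras with
$\Z_p[X_K]\cong\Z_p[X_L]$. Then
$\Cl(K\otimes F)[p^\infty]\cong\Cl(L\otimes F)[p^\infty]$ for every number field
$F$.
\end{lem}

\begin{proof}
Put $A:=\Hom(\Z_p[X_K],\Q_p/\Z_p)$. By Shapiro's lemma, $H^1(G_F,A)$ is the sum of
the groups $\Hom(G_E,\Q_p/\Z_p)$ over the factors $E$ of $K\otimes F$. By Mackey's
formula, a class restricts trivially to every inertia subgroup of $G_F$ if and only
if all the corresponding characters are unramified. So
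$\Hom(\Cl(K\otimes F),\Q_p/\Z_p)$ depends only on the $G_F$-module $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose a totally imaginary Galois number field $N$, with group $G$, in which all
factors of $K$ and $L$ embed.

(i) Formula \eqref{tworank} extends to \'etale algebras by additivity. For $q$
unramified in $N$, the number $o_K(q)$ is the number of orbits of a Frobenius
element on $X_K$. By Chebotarev's theorem, $\nu_{C_2}(K_d)\asymp\nu_{C_2}(L_d)$ if
and only if every cyclic subgroup of $G$ has as many orbits on $X_K$ as on $X_L$. A
rational representation is determined by the dimensions of the invariants of the
cyclic subgroups \cite[\S13.1]{Ser}. So the condition says that
$\Q[X_K]\cong\Q[X_L]$. By Gassmann's criterion, this is equivalent to
$\zeta_K=\zeta_L$.

(ii) If (a) holds, then Theorem \ref{realise} gives $Z_2(\GG,X_K)=Z_2(\GG,X_L)$ for
all loopless $\GG$, and Proposition \ref{modules} gives (b). Lemma \ref{shapiro}
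gives (b)$\Rightarrow$(c). Finally (c)$\Rightarrow$(a), because
$\nu_{C_4}(K_d)=|\Hom(\Cl(K_d),C_4)|$.
\end{proof}

\begin{rem}
We used two properties of $D_4$.

(1) The obstruction to lifting a homomorphism to $D_4$ is bilinear. By Lemma
\ref{codim}, the units, the class group of $K$ and the spins then change the count
only by a bounded factor.

(2) The sum $Z_3$ comes from a cubic function of the variables, which is what
produces the Potts model in Lemma \ref{potts}. The sum $Z_2$ comes from a quadratic
function and depends only on the module $\F[X]$.

The quaternion group lacks property (1), and genus theory does not control unramified
$S_3$-extensions. We do not know whether Theorem \ref{T1} holds for either of these
groups.
\end{rem}

\end{document}
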